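\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}\newcommand{\X}{\mathcal X}\newcommand{\A}{\mathcal A}\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\tU}{\widetilde{\mathcal U}}\newcommand{\dT}{\check T}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Des}{Des}

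\begin{document}
\title{Weight polynomials and homotopy types of wild character varieties\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the weight polynomial of every generic untwisted wild character variety. The connected reductive group, the genus, the irregular types and the conjugacy classes are all arbitrary. This extends the theorem of Hausel, Mereb and Wong, which treats $\mathrm{GL}_n$ and poles with regular semisimple leading term. For poles of that kind, with strongly regular formal monodromy, we prove more: for any group, they can be exchanged for tame punctures without changing the homotopy type of the character stack or its mixed Hodge structure.
\end{abstract}

\section{Introduction}

\subsection{A problem}

Fix a connected complex reductive group $G$ and a maximal torus $T$ with Lie algebra $\mathfrak t$. On a curve of genus $g$, mark $k\ge1$ points. At the $j$th point prescribe an irregular type $Q_j\in x^{-1}\mathfrak t[x^{-1}]$ and a conjugacy class $\cC_j$ of the Levi subgroup $C_G(Q_j)$. The point is \emph{tame} if $Q_j=0$. Boalch \cite{Bo} attaches to these data a variety $\X$ of monodromy and Stokes data, and a wild character variety $\M=\X/G$. Its weight polynomial is
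\[
E(\M;q)=\sum_{i,j}(-1)^j\dim \mathrm{Gr}^W_iH^j_c(\M,\Q)\,q^{i/2}.
\]

\begin{problem}\label{prob}
Determine $E(\M;q)$ for all $G$, all $Q_j$ and all generic $\cC_j$.
\end{problem}

For $\mathrm{GL}_n$ the tame case was solved in \cite{HRV,HLRV,Le}. The main theorem of Hausel, Mereb and Wong \cite[Theorem 1.2.1]{HMW} allows, besides semisimple tame points, poles at which both the leading coefficient and the formal monodromy are regular. Diaconescu, Donagi and Pantev \cite{DDP} conjectured formulas for certain non-regular leading coefficients, again for $\mathrm{GL}_n$.

For other groups the closest result is due to Giannini, Kamgarpour, Nam and Whitbread \cite{GKNW}. They assume that $G$ has connected centre and that all points are tame and strongly regular, and they expect polynomiality to hold without the conditions on the centre and on regularity. Regular unipotent classes are considered in \cite{KNP}, and braid varieties attached to isoclinic connections on $\mathbb P^1$ are counted in \cite{KW}.

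\subsection{Main results}\label{s:results}

We solve Problem~\ref{prob}. Write $G'=[G,G]$, $T'=T\cap G'$, $n=\dim T$ and $z=\dim Z(G)$. Let $W$ be the Weyl group, $\Phi$ the set of roots, $N=|\Phi^+|$, and $w_\alpha$ the reflection in $\alpha$. Let $X$ and $X'$ be the character lattices of $T$ and $T'$, and put $\dT=X\otimes\C^\times=X_\C/X$ and $\dT'=X'_\C/X'$. All determinants are taken on $X$.

\emph{Data attached to $G$.} For $t$ in $\dT$ or $\dT'$, let $\Phi_t=\{\alpha:\alpha^\vee(t)=1\}$, with Weyl group $W_t$. A coset $\sigma\in W/W_t$ preserving $\Phi_t$ defines a reductive group $H_{t,\sigma}$ over $\F_q$, with maximal torus dual to $T$, roots $\Phi_t^\vee$, and Frobenius twisted by $\sigma$. Let $\Uch(t,\sigma)$ be its set of unipotent characters. For $w\in\sigma$, let $m_\lambda(w)$ be the multiplicity of $\lambda\in\Uch(t,\sigma)$ in the Deligne--Lusztig character $R_w(1)$. These integers were determined by Lusztig \cite{Lu84} and do not depend on $q$. We extend $m_\lambda$ linearly and define $h_\lambda\in\Q(q)$ by
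\begin{equation}\label{e:h}
\frac1{h_\lambda}=\frac1{|W_t|}\sum_{w\in\sigma}\frac{\det(w)\,m_\lambda(w)}{\det(q-w)}.
\end{equation}
Put $\Omega_\lambda=\Stab_W(\tilde t,\sigma,\lambda)/W_t$, where $\tilde t\in\dT$ is $t$ or any lift of $t$.

\emph{Data attached to the marked points.} After multiplying the $\cC_j$ by central elements with product $1$, we may and do assume that $\cC_j\subset G'$. Let $\cO_j$ be the $W$-orbit of $(Q_j,s)$, where $s\in T'$ is the semisimple part of an element of $\cC_j$. Let $\deg_\alpha Q$ be the pole order of $\alpha\circ Q$, and put
\[
\delta_j=\sum_{\alpha\in\Phi^+}\deg_\alpha Q_j,\qquad \delta=\sum_j\delta_j,\qquad
\kappa_{Q,t}=\sum_{\alpha\in\Phi_t^+}(\deg_\alpha Q)\,w_\alpha\in\Z[W_t].
\]
The element $\kappa_{Q,t}$ is diagonalizable with integer eigenvalues (\S\ref{s:pole}), so $q^{\kappa_{Q,t}}\in\Q[q^{\pm1}][W_t]$ is defined.

Suppose that $w$ fixes $(Q,s)\in\cO_j$. Let $K$ be the connected centralizer of $s$ in $C_G(Q)$, and let $K_w$ be the group of $\F_q$-points of its form twisted by $w$. Define $\gamma_{Q,s}(w)$ as $|K_w|^{-1}$ times the sum of the Green function attached to $w$ over all unipotent $u\in K_w$ such that $su$ lies in the corresponding translate of $\cC_j$. For $q\equiv1\bmod 6$ in good characteristic this is a rational function of $q$, computed by the Lusztig--Shoji algorithm \cite{Sh}, \cite[\S2.8]{GM}. If $\cC_j$ is semisimple, then
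\begin{equation}\label{e:gamma}
\gamma_{Q,s}(w)=\frac{(-1)^{|\{\alpha\in\Phi_K^+\,:\,w\alpha<0\}|}}{q^{|\Phi_K^+|}\det(q-w)}.
\end{equation}
If $w$ also fixes $t\in\dT'$, lift $t$ to $\tau\in X'_\C$ and put $\langle t,s\rangle_w=(w\tau-\tau)(s)$. This is independent of the lift and locally constant in $t$. It is a root of unity of order dividing that of $w$. Finally set
\begin{equation}\label{e:Psi}
\Psi_j(t,\sigma,\lambda)=\frac1{|W_t|}\sum_{w\in\sigma}\ \sum_{(Q,s)\in\cO_j^w}\langle t,s\rangle_w\,\gamma_{Q,s}(w)\,m_\lambda\big(q^{\kappa_{Q,t}}w\big).
\end{equation}

\begin{theorem}\label{main}
For any $G$, any irregular types and any generic conjugacy classes, $\M$ has polynomial count and
\[
E(\M;q)=(q-1)^{2z}q^{N(2g-2+k)+\delta}\int_{\dT'}\frac{|W_t|}{|W|}\sum_{\substack{\sigma\in\Stab_W(t)/W_t\\ \lambda\in\Uch(t,\sigma)}}|\Omega_\lambda|^{2g}\,h_\lambda^{2g-2+k}\prod_{j=1}^k\Psi_j(t,\sigma,\lambda)\ d\chi(t).
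\]
\end{theorem}

The integral is taken with respect to Euler characteristic. The integrand is constructible, so the integral is a finite sum.

For regular poles the formula simplifies. For $\rho\in\Irr W_t$, let $c(\rho)$ be the scalar by which the sum of the reflections acts, and let $\mathsf S_\rho(q)$ be the Schur element of the Iwahori--Hecke algebra. Put $\Omega_\rho=\Stab_W(\tilde t,\rho)/W_t$. An element $\xi\in T$ is \emph{strongly regular} if $C_G(\xi)=T$.

\begin{corollary}\label{reg}
Suppose that each marked point is either tame and strongly regular (put $r_j=0$), or has $Q_j$ of pole order $r_j\geq 1$ with regular leading coefficient. Put $r=\sum r_j$ and $b=2g-2+k$. Then
\[
E(\M;q)=(q-1)^{2z+(2g-2)n}q^{N(b+r)}\int_{\dT'}[W:W_t]^{k-1}\sum_{\rho\in\Irr W_t}|\Omega_\rho|^{2g}\rho(1)^k\,\mathsf S_\rho^{\,b}\,q^{rc(\rho)}\,d\chi(t).
\]
If $b+r>0$, then $\M$ has exactly $|\pi_1(G')|$ connected components.
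\end{corollary}

The formula of \cite{HMW} can be rewritten in terms of $r$ additional tame punctures \cite[Lemma 5.2.1]{HMW}. Our second theorem gives a geometric form of this observation, for all $G$.

\begin{theorem}\label{homotopy}
Suppose that the data are generic. Suppose also that for $j\le p$ the type $Q_j$ has pole order $r_j$ and regular leading coefficient, and that $\cC_j=\{\xi_j\}$ with $\xi_j$ strongly regular. Define $\X^\flat$ and $\M^\flat=\X^\flat/G$ by replacing these poles with tame points carrying the classes of the $\xi_j$, and adding $r=r_1+\dots+r_p$ tame points at which any unipotent monodromy is allowed.

Then there is a $G$-equivariant morphism $\X\to\X^\flat$ which is a homotopy equivalence. It induces an isomorphism $H^*(\M^\flat,\Q)\cong H^*(\M,\Q)$ of rings and of mixed Hodge structures. For $G=\mathrm{GL}_n$ the map $\M\to\M^\flat$ is itself a homotopy equivalence.
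\end{theorem}

Thus every variety studied in \cite{HMW} is homotopy equivalent to a tame one. Its homotopy type and mixed Hodge structure depend on the $r_j$ only through their sum. We do not obtain a closed formula for the mixed Hodge polynomial, and we do not treat ramified irregular types.

The proof of Theorem~\ref{main} counts points by the method of \cite{HRV}. The contribution of a regular pole is found in \cite{HMW} from the full twist in the Yokonuma--Hecke algebra, which sees only the principal series. We use instead the sum of all unipotent elements, and an identity of the kind discovered by Kawanaka \cite[\S4]{Ka}; see also \cite{Tr,TW}. This reaches every character and every irregular type. The way genericity enters in \S\ref{s:sum} follows \cite{HLRV,GKNW}. The morphism in Theorem~\ref{homotopy} is built from the map $(x,y)\mapsto xyx^{-1}$ on a pair of opposite unipotent subgroups. Trinh \cite{Tr} introduced this map and conjectured that it is a homotopy equivalence over each coset of a Borel subgroup. Birational maps from wild to tame character varieties were constructed by Hiroe and Yamakawa \cite{HY}.

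Section~\ref{s:gen} defines the varieties. Section~\ref{s:char} contains the character theory and Section~\ref{s:count} the count. The theorems are proved in Section~\ref{s:main}, and Section~\ref{s:ex} gives examples.

\section{Generalities}\label{s:gen}

\subsection{Wild character varieties}

Given $Q$, let $L_i\supset T$ be the Levi subgroup whose roots are those with $\deg_\alpha Q\le i$. Thus $L_0=C_G(Q)$, and $L_i=G$ for large $i$. Let $U_i^\pm$ be the unipotent radicals of two opposite parabolic subgroups of $L_i$ with Levi factor $L_{i-1}$. For a class $\cC\subset L_0$, put $\A_0=\cC$ and let $\mu:\A_0\to L_0$ be the inclusion. Define inductively
\begin{equation}\label{e:A}
\A_i=L_i\times_{L_{i-1}}\big(\A_{i-1}\times(U_i^-\times U_i^+)^i\big),\qquad
\mu[C,a,y_1,x_1,\dots,y_i,x_i]=C\mu(a)y_1x_1\cdots y_ix_iC^{-1}.
\end{equation}
The stable value $\A(Q,\cC)$ is the space of local Stokes data, written as a nesting of fission spaces \cite[\S\S3, 7]{Bo}. Put
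\[
\X=\Big\{(A_i,B_i,a_j)\in G^{2g}\times\prod_j\A(Q_j,\cC_j)\ :\ \prod_i[A_i,B_i]\prod_j\mu(a_j)=1\Big\}.
\]
The data are \emph{generic} if, for all $W$-conjugates $s_j\in T$ of the semisimple parts of the $\cC_j$, the product $s_1\cdots s_k$ lies in $G'$, but does not lie in $[L,L]$ for any proper Levi subgroup $L\supset T$. For $\mathrm{GL}_n$ this is the condition in \cite{HMW}. It is unaffected by adding unipotent tame points. We recall the following from \cite[\S9]{Bo}.

\begin{lemma}\label{smooth}
For generic data, $G_{\rm ad}$ acts on $\X$ with finite stabilizers, and the product map to $G'$ which defines $\X$ is a submersion along $\X$.
\end{lemma}

\begin{proof}
The stabilizer of a point centralizes the group $\Gamma$ generated by the $A_i,B_i$ and by the formal monodromies and Stokes factors, conjugated by the framings $C$. Suppose that $\Gamma$ lies in a proper parabolic $P$, which we may take to have a Levi factor $L\supset T$. Projecting the relation to $P/[P,P]=L/[L,L]$ contradicts genericity. Hence $\Gamma$ is irreducible, and its centralizer is finite modulo $Z(G)$. The product map is a quasi-Hamiltonian moment map, so the image of its differential is the annihilator of the Lie algebra of the stabilizer \cite[Proposition 4.1]{AMM}.
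\end{proof}

The stabilizers are also finite on the affine variety obtained by replacing the $\cC_j$ with their closures. So the geometric quotient $\M=\X/G$ exists, and $H^*(\M,\Q)=H^*_{G_{\rm ad}}(\X,\Q)$. The same holds for $\X^\flat$. If it is non-empty, $\M$ is an orbifold of dimension
\[
d=(2g-2)\dim G+2z+\sum_j\dim\A(Q_j,\cC_j).
\]

\subsection{Weight polynomials and counting points}\label{s:katz}

Suppose that a variety has a model over a finitely generated ring $R\subset\C$, and that a polynomial $P(q)$ counts its points for every homomorphism $R\to\F_q$. Katz's theorem \cite[Theorem 6.1.2]{HRV} says that $P$ is then its weight polynomial. It suffices to find a rational function $P$, since a rational function with integer values at infinitely many integers is a polynomial.

For $R$ large enough, the geometric fibres of the model of $\X\to\M$ are $G_{\rm ad}$-orbits with finite stabilizers. By Lang's theorem, such an orbit defined over $\F_q$ has $|G_{\rm ad}(\F_q)|$ points. Hence
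\begin{equation}\label{e:quot}
|\M(\F_q)|=(q-1)^z\,|\X(\F_q)|/|G(\F_q)|.
\end{equation}

\section{Characters of finite reductive groups}\label{s:char}

In this section and the next, $G$ is the split form over $\F_q$, with Frobenius $F$. We write $\U$ for its unipotent variety. For a subvariety $Y\subset G$ we write $[Y]\in\C[G^F]$ for the sum of its rational points, and $1_Y$ for their characteristic function.

\subsection{Deligne--Lusztig characters}

Fix an embedding $\iota:\overline\F_q^\times\to\C^\times$. The characters of $T^{wF}$ are indexed by the $t\in\dT$ with $t^q=w(t)$. If $\tau\in X_\Q$ lifts $t$, the character is $\theta_{w,t}=\iota\circ(qw^{-1}\tau-\tau)$. In particular
\begin{equation}\label{e:theta}
\theta_{w,t}(s)=\iota\big((q\tau-w\tau)(s)\big)\qquad\text{if $s\in T^F$ and $w(s)=s$.}
\end{equation}
Let $R^G(w,t)$ be the corresponding Deligne--Lusztig character, extended linearly in $w$. Linear combinations of these characters are called \emph{uniform}. We use the following published results.

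\begin{enumerate}
\item[(a)] A uniform function satisfies $f=|W|^{-1}\sum_{w,t}\langle f,R^G(w,t)\rangle R^G(w,t)$ \cite[Proposition 12.12]{DM}.

\item[(b)] For every $F$-stable conjugacy class $\cC$ of the algebraic group $G$, the function $1_\cC$ is uniform. This is a theorem of Geck, conjectured by Lusztig; see \cite[\S2.7]{GM}. Moreover \cite[7.5.1, 7.6.1]{Ca},
\[
\langle 1_{\{1\}},R^G(w,t)\rangle=\frac{q^{-N}\det w}{\det(q-w)},\qquad \langle 1_\U,R^G(w,t)\rangle=\frac1{\det(q-w)}.
\]

\item[(c)] (Jordan decomposition for an arbitrary centre, \cite[Proposition 5.1]{Lu88}.) Let $\mathcal J$ be the set of triples $(t,\sigma,\lambda)$ with $t\in\dT$, $\sigma\in W/W_t$, $t^q=\sigma(t)$ and $\lambda\in\Uch(t,\sigma)$. There is a map $\Irr G^F\to\mathcal J/W$ whose fibre over the orbit of $(t,\sigma,\lambda)$ has $|\Omega_\lambda|$ elements. For $\chi$ in this fibre,
\[
\langle R^G(w',t'),\chi\rangle=\varepsilon\sum m_{\lambda'}(w').
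\]
The sum is over the triples $(t',\sigma',\lambda')$ of the orbit with the given $t'$ and with $w'\in\sigma'$. The sign $\varepsilon$ depends only on the orbit.

\item[(d)] The sets $\Uch(t,\sigma)$, the functions $m_\lambda$ and the action of automorphisms on them depend only on $\Phi_t$ and $\sigma$ \cite[\S4.5]{GM}. The degree $\lambda(1)$ is a constant times $q^{a_\lambda}$ times a product of cyclotomic polynomials. Let $A_\lambda$ be its degree in $q$, and put $c_t=\sum_{\alpha\in\Phi_t^+}w_\alpha$. Then
\[
m_\lambda(c_tw)=c(\lambda)\,m_\lambda(w),\qquad c(\lambda)=|\Phi_t^+|-a_\lambda-A_\lambda.
\]
Indeed, $m_\lambda$ is a combination of extensions of characters $\rho\in\Irr W_t$ with $a_\rho=a_\lambda$ and $A_\rho=A_\lambda$ \cite[4.23, 4.26]{Lu84}, and $c(\rho)=|\Phi_t^+|-a_\rho-A_\rho$ \cite[4.21]{BM}.
\end{enumerate}

By (a) and (c), for $f$ uniform and $\chi$ as in (c),
\begin{equation}\label{e:unif}
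\langle f,\chi\rangle=\frac{\varepsilon}{|\Omega_\lambda||W_t|}\sum_{w\in\sigma}\langle f,R^G(w,t)\rangle\, m_\lambda(w).
\end{equation}
Taking $f=1_{\{1\}}$ gives
\begin{equation}\label{e:deg}
|G^F|/\chi(1)=\varepsilon\,|\Omega_\lambda|\,q^Nh_\lambda.
\end{equation}
The same computation in $H=H_{t,\sigma}$ gives $h_\lambda=\pm q^{-|\Phi_t^+|}|H(\F_q)|/\lambda(1)$.

\subsection{The sum of the unipotent elements}

For $\chi\in\Irr G^F$ put $\nabla(\chi)=|\chi([\U])|/\chi(1)$. Let $\nabla_G$ be the linear operator on class functions that multiplies each $\chi$ by $\nabla(\chi)$.

\begin{lemma}\label{nabla}
For $\chi$ as in (c) we have $\nabla(\chi)=q^{N+c(\lambda)}$. Consequently $\nabla_G^{\,i}R^G(w,t)=q^{iN}R^G(q^{ic_t}w,t)$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
We have $\det(q^{-1}-w)=(-q)^{-n}\det(w)\det(q-w)$. Applying \eqref{e:unif} to $1_\U$ and to $1_{\{1\}}$ therefore gives
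\[
\chi([\U])/\chi(1)=q^N(-q)^{-n}\,h_\lambda(q)/h_\lambda(q^{-1}).
\]
Up to a constant, $h_\lambda$ is $q^{-a_\lambda}$ times a quotient of products of cyclotomic polynomials, and it has degree $n+|\Phi_t^+|-A_\lambda$. So $h_\lambda(q)/h_\lambda(q^{-1})=\pm q^{n+c(\lambda)}$. The second assertion follows from (c) and (d).
\end{proof}

For an $F$-stable parabolic $P$ with unipotent radical $U_P$, let $e_P=[U_P]/|U_P^F|$.

\begin{proposition}\label{kawanaka}
Let $P$ and $P^-$ be opposite $F$-stable parabolics, with common Levi factor $L$. Then
\[
[\U]\,e_P=|U_P^F|^2\,[\U\cap L]\,e_Pe_{P^-}e_P.
\]
\end{proposition}

\begin{proof}
All parabolics in this proof are $F$-stable. The group $U_P^F$ acts simply transitively on the parabolics opposite to $P$, and $[\U\cap P^-]=[\U\cap L][U_{P^-}]$. So the right hand side equals $\sum_R[\U\cap R]e_P$, summed over all $R$ opposite to $P$. We prove the identity in this form, by induction on the semisimple rank.

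Say that $R\subset P'$ is \emph{opposite to $P$ in $P'$} if the images of $R$ and $P\cap P'$ in $P'/U_{P'}$ are opposite. Put
\[
\Delta(P')=\Big([\U\cap P']-\sum_{R\text{ opposite to $P$ in $P'$}}[\U\cap R]\Big)e_P.
\]
The unipotent radical of the image of $P\cap P'$ is the image of $U_P\cap P'$. Hence $\Delta(P')=0$ for $P'\ne G$: lift the identity for $P'/U_{P'}$ to $P'$ and multiply it by $e_P$. It now suffices to show that $\sum_{P'}(-1)^{\rk P'}\Delta(P')=0$, where $\rk P'$ is the semisimple rank of a Levi factor.

The Steinberg character has degree $q^N$ and vanishes at all other unipotent elements. Thus
\[
\sum_{P'}(-1)^{\rk P'}[\U\cap P']\,e_P=q^Ne_P.
\]
Next fix $R$. Choose a split maximal torus in $R\cap P$, a cocharacter $\eta$ of it defining $P$, and simple roots for which $R$ is a standard parabolic $P_J$. Then $R$ is opposite to $P$ in $P_{J'}$ exactly when $\eta$ vanishes on $J$ and is negative on $J'\setminus J$. The sum of $(-1)^{|J'|}$ over these $J'$ is zero, unless $\eta$ vanishes on $J$ and is dominant. That condition means $R\subset P$, and the sum is then $(-1)^{\rk R}$. The subtracted terms therefore add up to $\sum_{R\subset P}(-1)^{\rk R}[\U\cap R]e_P$. Using the Steinberg character of $L$, this is $q^{|\Phi_L^+|}[U_P]e_P=q^Ne_P$.
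\end{proof}

\section{Counting on wild character varieties}\label{s:count}

\subsection{Choice of finite fields}

Let $\cS$ be the finite set of all intersections of the subgroups $\ker\alpha^\vee$ and $\dT^v$ of $\dT$, for $\alpha\in\Phi$ and $v\in W$. The fixed space of $v$ is an intersection of root hyperplanes. Hence the identity component of any $S\in\cS$ is $X(L)\otimes\C^\times$, where $X(L)\subset X$ is the character group of a Levi subgroup $L\supset T$. Each $S$ contains $Z=X(G)\otimes\C^\times$, and $\dT/Z=\dT'$. Let $D$ be a multiple of $6|W|$ which kills $S/Z$ whenever that group is finite.

Choose the ring $R$ of \S\ref{s:katz} so that it contains $1/D$ and the $D$th roots of unity, and so that every $s$ occurring in the $\cO_j$ is a $D$th power in $T'(R)$. After inverting finitely many elements, every reduction $R\to\F_q$ has good characteristic and preserves genericity, the root systems and $W$-stabilizers of these $s$, and the types of the unipotent parts of the $\cC_j$. Fix such a reduction. Then $q\equiv1\bmod D$, and we choose $\iota$ inverse to the reduction map on $D$th roots of unity.

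\subsection{Counting at a pole}\label{s:pole}

Let $\nu_j$ be the class function on $G^F$ which counts rational points in the fibres of $\mu:\A(Q_j,\cC_j)\to G$. For $(t,\sigma,\lambda)\in\mathcal J$, define $\Psi_j^F(t,\sigma,\lambda)$ by \eqref{e:Psi}, with $\overline{\theta_{w,t}(s)}$ in place of $\langle t,s\rangle_w$.

\begin{proposition}\label{local}
For $\chi$ as in (c) we have $\langle\nu_j,\chi\rangle=\varepsilon\,q^{\delta_j}\Psi^F_j(t,\sigma,\lambda)/|\Omega_\lambda|$.
\end{proposition}

\begin{proof}
Write $Q=Q_j$. Let $f_i$ be the counting function of $\A_i\to L_i$, viewed as a central element of $\C[L_i^F]$. Let $e_\pm$ be the averaging idempotents of $U_i^\pm$, and put $\Theta=|U_i^+(\F_q)|^2e_+e_-e_+$. Let $V$ be an irreducible representation of $L_i^F$, with character $\phi$. By \eqref{e:A} and Lang's theorem,
\[
\frac{\phi(f_i)}{|L_i^F|}=\frac{\phi\big(f_{i-1}([U_i^-][U_i^+])^i\big)}{|L_{i-1}^F|}=\frac{\mathrm{tr}\big(f_{i-1}\Theta^i\mid e_+V\big)}{|L_{i-1}^F|}.
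\]
The $L_{i-1}^F$-module $e_+V$ is the Harish-Chandra restriction of $V$. By Proposition~\ref{kawanaka}, $\Theta$ acts on its $\psi$-isotypic part by $\pm\nabla(\phi)/\nabla(\psi)$. The sign is $+$, because $e_\pm$ are orthogonal projections. As $\nabla(\bar\phi)=\nabla(\phi)$, we obtain
\[
f_i=\nabla_{L_i}^{\,i}\,R_{L_{i-1}}^{L_i}\,\nabla_{L_{i-1}}^{-i}\,f_{i-1},
\]
where $R_{L_{i-1}}^{L_i}$ is Harish-Chandra induction. This induction sends $R^{L_{i-1}}(w,t')$ to $R^{L_i}(w,t')$.

For $t'\in\dT$, let $c_i$ be the sum of the reflections of $\Phi_{t'}\cap\Phi_{L_i}$. The $c_i$ are central in the group algebras of an increasing chain of Weyl groups. So they commute and are diagonalizable with integer eigenvalues. Also $\sum_{i\ge1}i(c_i-c_{i-1})=\kappa_{Q,t'}$. By Lemma~\ref{nabla}, the composite of the operators above sends $R^{L_0}(w,t')$ to $q^{\delta_j}R^G(q^{\kappa_{Q,t'}}w,t')$.

By (b), the function $f_0=1_{\cC_j}$ is uniform. Summing the character formula \cite[Proposition 12.2]{DM} over $\cC_j^F$ gives
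\[
\langle f_0,R^{L_0}(w,t')\rangle=\sum_s\overline{\theta_{w,t'}(s)}\,\gamma_{Q,s}(w).
\]
Here $s$ runs over the semisimple parts of elements of $\cC_j$ that lie in $T^{wF}$. All the semisimple parts in $T$ are fixed by $F$, so the condition is that $(Q,s)\in\cO_j^w$. By (a),
\[
\nu_j=\frac{q^{\delta_j}}{|W_{L_0}|}\sum_{w\in W_{L_0}}\sum_{t'}\sum_s\overline{\theta_{w,t'}(s)}\,\gamma_{Q,s}(w)\,R^G(q^{\kappa_{Q,t'}}w,t').
\]
Pair this with $\chi$ using (c). Write the sum over the orbit of $(t,\sigma,\lambda)$ as $(|\Omega_\lambda||W_t|)^{-1}$ times a sum over $v\in W$, and transport the $v$th term by $v^{-1}$. Since $W_{L_0}=\Stab_W(Q)$, each element of $\cO_j$ arises as $v^{-1}(Q,s)$ exactly $|W_{L_0}|$ times. This gives the formula.
\end{proof}

\subsection{Summation over the dual torus}\label{s:sum}

\begin{lemma}\label{sum}
Let $\Sigma\subset\Phi$ be a root subsystem preserved by $w\in W$, and let $S\in\cS$ be killed by $\Sigma^\vee$. For each $j$ let $w_j\in wW_\Sigma$, and let $s_j$ be the second entry of an element of $\cO_j^{w_j}$. Then
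\[
\sum_{t\in S,\ t^q=w(t)}\ \prod_j\overline{\theta_{w_j,t}(s_j)}=(q-1)^z\int_{(S/Z)^w}\prod_j\langle t,s_j\rangle_{w_j}\,d\chi(t).
\]
\end{lemma}

\begin{proof}
Neither side changes if $S$ is replaced by $\bigcap_iw^iS\in\cS$, so assume that $wS=S$. Write $S^\circ=X(L)\otimes\C^\times$. Each $w_j$ acts as $w$ on $S$ and on $X(L)$. On each side, the product over $j$ is a character of the group over which $t$ ranges.

Suppose first that $L\ne G$. By genericity there is an $\eta\in X(L)$ with $\eta(s_1\cdots s_k)\ne1$ in $\F_q$, and hence also in $\C$. The vector $(q-w)^{-1}\eta\in X(L)_\Q$ defines a point $t\in S$ with $t^q=w(t)$. By \eqref{e:theta} the character on the left is non-trivial at this point, so the left side is zero.

If $(S/Z)^w$ is infinite, its components have Euler characteristic zero and the integrand is locally constant, so the right side is zero. If it is finite, then $w-1$ is invertible on $X(L)_\Q/X(G)_\Q$. The character on the right takes the value $\eta(s_1\cdots s_k)\ne1$ at the point defined by $(w-1)^{-1}\eta$, so the right side is again zero.

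Now suppose that $L=G$. Then $S/Z$ is killed by $D$, and hence by $q-1$. Since $w$ acts trivially on $Z$, the group on the left maps onto $(S/Z)^w$ with fibres of size $(q-1)^z$. Let $\tau\in X'_\Q$ lift the image of $t$. Then $D\tau\in X'$, and $s_j$ is a $D$th power in $T'(\F_q)$, so $((q-1)\tau)(s_j)=1$. By \eqref{e:theta},
\[
\overline{\theta_{w_j,t}(s_j)}=\iota\big((w_j\tau-\tau)(s_j)\big)=\langle tZ,s_j\rangle_{w_j}.\qedhere
\]
\end{proof}

\section{Main theorems}\label{s:main}

\subsection{The weight polynomial}

\begin{proof}[Proof of Theorem~\ref{main}]
Frobenius's formula \cite[\S3]{HLRV} reads
\[
\frac{|\X(\F_q)|}{|G^F|}=\sum_{\chi\in\Irr G^F}\Big(\frac{|G^F|}{\chi(1)}\Big)^{2g-2+k}\prod_j\langle\nu_j,\chi\rangle.
\]
An orbit in $\mathcal J$ has $|W|/(|W_t||\Omega_\lambda|)$ elements and accounts for $|\Omega_\lambda|$ characters. Thus \eqref{e:quot}, \eqref{e:deg} and Proposition~\ref{local} give
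\[
|\M(\F_q)|=(q-1)^zq^{N(2g-2+k)+\delta}\sum_{(t,\sigma,\lambda)\in\mathcal J}\frac{|W_t|}{|W|}\,|\Omega_\lambda|^{2g}\,h_\lambda^{2g-2+k}\prod_j\Psi_j^F(t,\sigma,\lambda).
\]
Expand the product. Fix $\Sigma=\Phi_t$, the group $\Stab_W(t)$, the coset $\sigma$, the character $\lambda$, the elements $w_j\in\sigma$, and the elements of the $\cO_j^{w_j}$. The summand then depends on $t$ only through $\prod_j\overline{\theta_{w_j,t}(s_j)}$.

By inclusion and exclusion, the characteristic function of the set of $t\in\dT$ with the given root system and stabilizer is an integer combination of characteristic functions of groups $S\in\cS$ killed by $\Sigma^\vee$. Lemma~\ref{sum} therefore turns the sum into the integral in the theorem. That integral is a fixed rational function of $q$, so \S\ref{s:katz} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reg}]
The group $W$ acts freely on each $\cO_j$, so only $w=1$ and $\sigma=W_t$ contribute. We have $\kappa_{Q,t}=r_jc_t$, and (d) gives
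\[
\Psi_j=[W:W_t]\,m_\lambda(1)\,q^{r_jc(\lambda)}(q-1)^{-n}.
\]
This vanishes unless $\lambda$ is the principal series character indexed by some $\rho\in\Irr W_t$. In that case $m_\lambda(1)=\rho(1)$, $c(\lambda)=c(\rho)$ and $h_\lambda=(q-1)^n\mathsf S_\rho$. The formula follows.

The function $\mathsf S_\rho^{\,b}q^{rc(\rho)}$ has degree $(b+r)(|\Phi_t^+|-A_\rho)-ra_\rho$. If $b+r>0$, this is largest exactly when $\Phi_t=\Phi$ and $\rho$ is trivial. There are $|\pi_1(G')|$ such points $t$, and each contributes $1$ to the leading coefficient. This coefficient counts the components of the equidimensional orbifold $\M$.
\end{proof}

\begin{corollary}
If the generic classes $\cC_j$ are semisimple, then $E(\M;q)=q^dE(\M;q^{-1})$.
\end{corollary}

\begin{proof}
Alvis--Curtis duality gives a $W$-equivariant involution $\lambda\mapsto\lambda^*$ with $m_{\lambda^*}(w)=\epsilon_\lambda\det(w)m_\lambda(w)$, where $\epsilon_\lambda=\pm1$. Twisting by $\det$ sends $\kappa_{Q,t}$ to $-\kappa_{Q,t}$. Let $N_j$ be the number $|\Phi_K^+|$ in \eqref{e:gamma}. The substitution $q\mapsto q^{-1}$ turns each of $h_\lambda^{-1}$ and $q^{N_j}\Psi_j(t,\sigma,\lambda)$ into $\epsilon_\lambda(-q)^n$ times the same expression for $\lambda^*$. The claim follows from Theorem~\ref{main}, since $\dim\A(Q_j,\cC_j)=2(N-N_j+\delta_j)$.
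\end{proof}

\subsection{The homotopy type}

We return to $\C$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups. Let $\tU=\{(u,B'):u\in\U\cap B'\}$ be the Springer resolution, and let $\U^\circ\cong U\times U^-$ be its open subset where $B'$ is opposite to $B$. Write $C_w\subset G/B$ for the Bruhat cells, $l$ for the length function, and $\omega$ for integral dualizing complexes.

For a bounded complex $\cF$ of sheaves on $\U$ and a variety $V$ over $\U$, put $h(V)=R\Gamma_c(V,\cF\otimes\omega_V)$. With functorial resolutions, this is a covariant functor of $V$ with values in complexes.

For a parabolic $P$, let $\cF_P$ be the $!$-direct image of $\cF|_{\U\cap P}$ on the unipotent variety of $P/U_P$. Call $\cF$ \emph{admissible} if, for every $P$, the cohomology sheaves of $\cF_P$ are constant on the image of $U\cap P$. In that case each $\cF_P$ is admissible for $P/U_P$, with respect to the image of $B\cap P$.

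\begin{lemma}\label{homology}
If $\cF$ is admissible, then $h(\U^\circ)\to h(\U)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on the size of the set $\Pi$ of simple reflections. The case $\Pi=\emptyset$ is trivial. For $J\subset\Pi$, let $\U_J$ be the variety of pairs $(u,P)$ with $P$ of type $J$ and $u\in\U\cap P$. Let $\mathcal T$ be the total complex of the cube $J\mapsto h(\U_J)$. Put $\Des(w)=\{s\in\Pi:ws<w\}$.

\emph{Step 1.} Label each Bruhat cell of $G/P_J$ by the longest element $w$ of its coset, so that $J\subset\Des(w)$. The cells with $l(w)\ge i$ form an open set, and the projections $G/P_J\to G/P_{J'}$ respect these open sets. This filters $\mathcal T$. The graded piece belonging to $w$ is the total complex of the cube
\[
h_{w,J}=R\Gamma_c\big(\U_J|_{\text{cell }w},\ \cF\otimes\omega_{\U_J}\big),\qquad J\subset\Des(w).
\]

For $J\ne\Pi$ the map $h_{w,\emptyset}\to h_{w,J}$ is a quasi-isomorphism. It suffices to check this over each point $P$ of the cell. The fibre of $C_w$ over $P$ consists of the Borel subgroups of $P/U_P$ opposite to the image of $B\cap P$. Locally over $G/P_J$, the map $\tU\to\U_J$ is the product of a manifold with the Springer resolution of $P/U_P$. By base change and the projection formula, the map over $P$ is therefore a shift of the map of the lemma for $\cF_P$. Induction applies.

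It follows that the pieces with $w\ne1,w_0$ are acyclic, and that the piece for $w_0$ is a shift of the cone of $h(\U^\circ)\to h(\U)$. So the lemma holds for $\cF$ if and only if the quotient map
\begin{equation}\label{e:T}
\mathcal T\to h_{1,\emptyset}=R\Gamma_c(U,\cF)[4N]
\end{equation}
is a quasi-isomorphism.

\emph{Step 2.} We have $\mathcal T=R\Gamma_c(\U,\cF\otimes\cK)$, where $\cK$ is the total complex of the direct images of the $\omega_{\U_J}$. We claim that $\cK$ is supported at $1$. The stalk of its Verdier dual at $u$ is the total complex of the cube $R\Gamma((G/P_J)^u,\Z)$. By conjugation we may assume $u\in U\setminus\{1\}$.

This time label the cells by the shortest elements of their cosets, and filter by length. If $J\cap\Des(w)=\emptyset$, then $C_w$ maps isomorphically and $U$-equivariantly onto its image in $G/P_J$. So the piece for $w$ is a constant cube on the subsets of $\Pi\setminus\Des(w)$, and it is acyclic unless $w=w_0$. The piece for $w_0$ vanishes because $u$ has no fixed point on $C_{w_0}$. This proves the claim.

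\emph{Step 3.} The map \eqref{e:T} is induced by a morphism $\cK\to\Z_U[4N]$ of complexes supported on $U$. Hence it depends only on $\cF|_U$, which has constant cohomology sheaves. By truncation and the projection formula, it suffices to treat the admissible sheaf $\cF=\Z$. For this sheaf $h$ computes ordinary homology, and the lemma holds because $\U^\circ$ and $\U$ are contractible. By Step 1, \eqref{e:T} is then a quasi-isomorphism.
\end{proof}

Let $Y$ be a variety with a right $U$-action, and let $f:Y\to G'$ be a morphism with $f(yv)=f(y)v$ for $v\in U$. For $V$ over $\U$ write $Y_V=Y\times_{G'}V$.

\begin{proposition}\label{step}
\begin{enumerate}
\item[(i)] Suppose that, for $V=\U^\circ$ and $V=\U$, the map $Y\times V\to G'$, $(y,u)\mapsto uf(y)^{-1}$, is locally a product projection near each point of $Y_V$. Then $Y_{\U^\circ}\to Y_\U$ induces an isomorphism on homology with coefficients in any local system $\cE$ on $Y_\U$.
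\item[(ii)] If $Y_{\tU}$ is smooth, then $Y_{\U^\circ}\subset Y_{\tU}$ induces isomorphisms on $\pi_0$ and $\pi_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\cF=f_!(\cE\otimes\omega_Y|_{Y_\U})[-2\dim G']$. Cap product with the Thom class of $1\in G'$ gives a map $\omega_{Y\times V}|_{Y_V}[-2\dim G']\to\omega_{Y_V}$. It is natural in $V$, and by hypothesis it is an isomorphism for our two choices of $V$. So $h(V)$ computes $H_*(Y_V,\cE)$.

It remains to see that $\cF$ is admissible. Let $\bar U$ be the image of $U\cap P$ in $P/U_P$. The map $f^{-1}((U\cap P)U_P)\to\bar U$ is equivariant for $U\cap P$, so a section of $U\cap P\to\bar U$ trivializes it. The complex $\omega_Y$ is $U$-equivariant and $\bar U$ is contractible. Hence $\cE\otimes\omega_Y$ is pulled back from the fibre, and $\cF_P$ is constant on $\bar U$. Now apply Lemma~\ref{homology}.

(ii) Remove from $Y_{\tU}$ the preimages $Y_w$ of the cells $C_w$, $w\ne w_0$, in order of increasing length. Each $Y_w$ is closed at the time of its removal. Choose a simple root $\alpha$ with $w\alpha>0$. Write $B'\in C_w$ as the conjugate of $B$ by $xw$, with a unique $x\in U\cap wU^-w^{-1}$. Let $P'\supset B'$ be the parabolic of type $\{\alpha\}$.

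The group $xU_{w\alpha}x^{-1}$ lies in $U$ and is a complement to $U_{P'}$ in $U_{B'}$. Letting it act on $y$ defines an action of the additive group on $Y_w$. Every orbit contains a point $(y,B')$ with $f(y)\in U_{P'}$. Thus every irreducible component of $Y_w$ contains such a point in the smooth locus of $(Y_w)_{\rm red}$.

Through this point passes the projective line $\{(y,B''):B''\subset P'\}$. All its other points lie over the longer cell $C_{ww_\alpha}$. It is not tangent to $Y_w$, since $C_w\to G/P_{\{\alpha\}}$ is an embedding. So $Y_w$ is nowhere dense, and each of its components of codimension one has a meridian which contracts in the rest of the line. Removing $Y_w$ therefore changes neither $\pi_0$ nor $\pi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homotopy}]
Let $\A^i$ be the local space of a pole of order $i$ with regular leading coefficient and formal monodromy $\xi$, and let $\A^0$ be the class of $\xi$. With $b_a=\xi x_1\cdots x_a$ we have
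\[
\xi y_1x_1\cdots y_ix_i=(b_0y_1b_0^{-1})\cdots(b_{i-1}y_ib_{i-1}^{-1})\,b_i.
\]
Attach the Borel subgroup $b_{a-1}B^-b_{a-1}^{-1}$ to the $a$th factor. Since $U$ acts simply transitively on the Borel subgroups opposite to $B$, this gives an isomorphism
\[
\A^i\cong G\times_B\mathcal D^i,\qquad \mathcal D^i=(\U^\circ)^i\times\xi U.
\]
For $i=0$ this holds because $\xi$ is strongly regular. Relaxing the condition on the first Borel subgroup, and then forgetting it, gives maps
\begin{equation}\label{e:step}
\A^i\subset\tU\times\A^{i-1}\to\U\times\A^{i-1},
\end{equation}
compatible with the product maps to $G$. Applying these $r$ times, we obtain $\X\subset\widetilde\X\to\X^\flat$, where $\widetilde\X$ has $r$ factors $\tU$. The order of the factors is immaterial, by the usual braid moves.

Consider any of the intermediate varieties. By Lemma~\ref{smooth}, its defining product map is a submersion even when the factors $\U$ and $\tU$ are moved only by conjugation. Conjugation on those factors, and coordinate translations on the others, are local automorphisms of the ambient product. By the inverse function theorem, the product map is therefore locally a product projection along the fibre over $1$. In particular, the varieties with no factor $\U$ are smooth. Also, after multiplication by a manifold, $\widetilde\X\to\X^\flat$ is locally the product of $\tU^r\to\U^r$ with a manifold.

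Consider one application of \eqref{e:step}. Rotate the relation so that this pole comes first. Let $Y$ be the product of $\mathcal D^{i-1}$ and all the other factors, and let $f$ be the inverse of the product map. Let $v\in U$ act on $\mathcal D^{i-1}$ by
\[
(u_2,\dots,u_i,b)\mapsto(v^{-1}u_2v,\dots,v^{-1}u_iv,\ v^{-1}b),
\]
conjugating the attached Borel subgroups as well. Then $f(yv)=f(y)v$. The three varieties corresponding to \eqref{e:step} are the bundles $G\times_BY_V$ over $G/B$, for $V=\U^\circ,\tU,\U$. The directions along $G$-orbits lie in the kernel of the differential of the product map. So the previous paragraph applies to $Y\times V$ too, and we may use Proposition~\ref{step} on the fibres.

By (i), applied $r$ times, $\X\to\X^\flat$ is a homology isomorphism for every local system on $\X^\flat$. By (ii), applied $r$ times, $\X\subset\widetilde\X$ is an isomorphism on $\pi_0$ and $\pi_1$. The variety $\U$ is normal and Gorenstein with rational singularities \cite{He}. Hence $\widetilde\X\to\X^\flat$ is a resolution of a normal variety with log terminal singularities, and such a resolution is an isomorphism on $\pi_0$ and $\pi_1$ \cite[Theorem 1.1]{Ta}. By Whitehead's theorem, $\X\to\X^\flat$ is a homotopy equivalence.

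It is thus an isomorphism on $G_{\rm ad}$-equivariant cohomology. The map $\M\to\M^\flat$ is algebraic, so the resulting isomorphism on rational cohomology respects mixed Hodge structures. For $\mathrm{GL}_n$, the group $G_{\rm ad}$ acts freely by Schur's lemma. The last assertion then follows from the homotopy sequences of the two principal bundles.
\end{proof}

\section{Examples in low rank}\label{s:ex}
\setcounter{subsection}{1}\setcounter{equation}{0}

For $G=\mathrm{GL}_2$ we have $\dT'=\C^\times$, and $W_t$ is non-trivial only at $t=1$. Corollary~\ref{reg} gives
\[
E(\M;q)=(q-1)^{4g-2}\big((q+1)^b(1+q^{b+2r})-2^{k-1}q^{b+r}\big),
\]
which is the formula of \cite[\S6]{HMW}.

Next take $G=\mathrm{SL}_2$, $g=1$, and one tame point with the non-semisimple class of trace $-2$. Here $\gamma(w)=(1-q^{-1}\det w)/\det(q-w)$. In Theorem~\ref{main} the point $t=1$ contributes $q^2-1$, and the set $t\ne\pm1$ contributes $1-q$. The two cosets at $t=-1$ contribute $2(q-1)$ and $2(q+1)$. The total is $q^2+3q$, in agreement with \cite{LMN}.

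Finally take $g=0$ and a single pole with $C_G(Q)=T$. The degree formula for $R_w(1)$ gives $\sum_\lambda m_\lambda(w)/h_\lambda=\det(w)/\det(q-w)$. Let $\varphi$ be the linear function on the group algebra with $\varphi(w)=(q-1)^n\det(w)/\det(q-w)$. Theorem~\ref{main} becomes
\begin{equation}
E(\M;q)=(q-1)^{2z-2n}q^{\delta-N}\int_{\dT'}\varphi\big(q^{\kappa_{Q,t}}\big)\,d\chi(t).
\end{equation}
For $\mathrm{Sp}_4$, the loci where $\Phi_t$ has type $C_2$, $A_1^2$, $A_1$, $\emptyset$ have Euler characteristics $1,1,-6,4$. For $G_2$, the loci of type $G_2$, $A_2$, $A_1^2$, $A_1$, $\emptyset$ have Euler characteristics $1,2,3,-18,12$. When $Q$ has pole order two we find the following values.
\[
\begin{array}{l|l|l}
G&\text{leading coefficient of }Q&E(\M;q)\\ \hline
\mathrm{Sp}_4&\text{regular}&q^4+2q^3+5q^2+2q+1\\
\mathrm{Sp}_4&\text{killed by a long root}&q^2+3q+1\\
\mathrm{Sp}_4&\text{killed by a short root}&q^2+2q+1\\
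G_2&\text{regular}&q^8+2q^7+4q^6+8q^5+16q^4+8q^3+4q^2+2q+1
\end{array}
\]

\end{document}
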